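# Central Charges of Two-Dimensional CFTs with Many Supersymmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all central charges of unitary two-dimensional conformal field theories with $\mathcal N\ge31$ chiral supersymmetries, assuming only that the supercharges obey the super-Poincaré algebra. The allowed values are exactly those of free bosons and fermions. Consequently $\mathcal N\le\max\{30,\rho(2c/3)\}$, where $\rho$ is the Radon–Hurwitz function, and the maximal number of supersymmetries grows logarithmically with $c$. The proof combines the structure of the stress-energy tensor multiplet with a positivity argument for four-point functions of supercurrents. A theory with $\mathcal N=25$ and $c=24$ shows that the threshold cannot be lowered below $26$.

## 1 Introduction and Conclusion

In higher dimensions, the stress-energy tensor multiplet limits the supersymmetry of an interacting conformal field theory [1]. Lee and Lee [2] carried the multiplet analysis of [1] over to the two-dimensional global algebras $\mathfrak{osp}(\mathcal N|2)$. They found a stress-energy tensor multiplet for every $\mathcal N$, and deduced that a super Virasoro algebra with $\mathcal N\ge5$ must contain a tower of $k$-form currents. Their analysis does not bound $\mathcal N$, and it leaves open which theories with large $\mathcal N$ exist.

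Other work approaches this question through particular algebras. The finite simple linear superconformal algebras are classified, and the physical ones have central extensions only for $\mathcal N\le4$ [3–5]. The non-linear algebras of [6] have arbitrarily many spin-$\frac32$ currents and can be unitary [7], but their anticommutators contain current bilinears. Their charges therefore do not satisfy

$$\{Q^a,Q^b\}=2\delta^{ab}L_{-1},\qquad a,b=1,\dots,\mathcal N. \tag{1.1}$$

Free fields, on the other hand, realize (1.1) for any $\mathcal N$ through real Clifford modules [8]. The familiar case $\mathcal N=8$ has no finite superconformal extension [9].

We therefore ask which pairs $(\mathcal N,c)$ occur. We say that a theory has $\mathcal N$ supersymmetries if it has Hermitian holomorphic spin-$\frac32$ currents whose charges obey (1.1). We assume no R-symmetry, global superalgebra, rationality or modular invariance.

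Let $d_{\mathcal N}$ be the dimension of an irreducible real module of the even Clifford algebra of $\mathbb R^{\mathcal N}$:

$$d_1,\dots,d_8=1,2,4,4,8,8,8,8,\qquad d_{\mathcal N+8}=16\,d_{\mathcal N}.$$

Then $d_{\mathcal N}$ divides $n$ if and only if $\mathcal N\le\rho(n)$, where $\rho(2^{4a+b}m)=8a+2^b$ for $m$ odd and $0\le b\le3$. Our results are the following.

- **Main theorem.** *Let $\mathcal N\ge31$. A unitary theory with $\mathcal N$ supersymmetries and central charge $c>0$ exists if and only if*
$$c\in\tfrac32\,d_{\mathcal N}\,\mathbb Z_{>0}. \tag{1.2}$$
See section 6.1.

- *Every unitary theory with $c>0$ obeys $\mathcal N\le\max\{30,\ 2\log_2(2c/3)+2\}$, and the second entry is attained for infinitely many $c$. In particular, $c<49152$ implies $\mathcal N\le30$.* See section 6.1.

- *There is a unitary theory with $\mathcal N=25$ and $c=24$*, whereas (1.2) would require $c\ge6144$. See section 6.2. We do not know whether (1.2) holds for $26\le\mathcal N\le30$.

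- *For $\mathcal N\ge31$, a unitary theory has at least $d_{\mathcal N}^2/8$ spin-one currents.* They do not arise from the tower of [2], whose primary vanishes in any unitary theory with $\mathcal N\ge5$. See section 6.3.

Section 2 fixes conventions and derives a crossing identity. Section 3 shows that for $\mathcal N\ge5$ the supercurrents are spinors of an $\mathfrak{so}(\mathcal N)$ current algebra. Section 4 sorts the simple ideals of the full current algebra into two types, one of which gives (1.2). The central step is section 5, which excludes the other type. Applications follow in section 6, and appendix A reviews the Krawtchouk polynomials used in section 5.

## 2 Preliminaries

### 2.1 Supercurrents and Their Products

We describe the holomorphic sector by a simple unitary vertex operator superalgebra [10], with conformal vector $\omega$ and finite-dimensional weight spaces. We work in the real form $V=\bigoplus_{h\ge0}V_h$ fixed by PCT. It has a positive definite inner product, and $V_0=\mathbb R\mathbf 1$. A real quasi-primary $a$ has $a_n^\dagger=a_{-n}$ at weights $\frac32$ and $2$, and $a_n^\dagger=-a_{-n}$ at weight $1$. Thus $V_1$ is a compact Lie algebra under $[j,j']=j_0j'$, and its zero modes exponentiate to orthogonal automorphisms of $V$.

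Let $U\subset V_{3/2}$ be the space of quasi-primaries, which are automatically primary. For $x,y\in U$ define

$$x\wedge y=\tfrac12x_{1/2}y\in V_1,\qquad x\cdot y=x_{-1/2}y-L_{-1}(x\wedge y)\in V_2 .$$

By skew-symmetry of vertex operators, $x\wedge y$ is antisymmetric, and $x\cdot y$ is symmetric and quasi-primary. For $j\in V_1$, the commutator formula gives

$$\begin{aligned}\{x_r,y_s\}&=(x\cdot y)_{r+s}+(r-s)(x\wedge y)_{r+s}+\tfrac12(r^2-\tfrac14)(x,y)\,\delta_{r+s,0},\\ [j_m,x_r]&=(j_0x)_{m+r}+m\,(j_1x)_{m+r}.\end{aligned} \tag{2.1}$$

Skew-symmetry also gives

$$x_{1/2}j=j_1x,\qquad x_{-1/2}j=-j_0x+L_{-1}j_1x, \tag{2.2}$$

and $x_{1/2}t\equiv t_0x$ modulo $L_{-1}V$ for a quasi-primary $t\in V_2$. Taking inner products,

$$(x,t_0y)=(t,x\cdot y),\qquad (x,j_0y)=2(j,x\wedge y). \tag{2.3}$$

Adding a derivative to a supercurrent does not change its charge, so we take $G^a\in U$. A quasi-primary $t\in V_2$ is determined by its mode $t_{-1}$, because $t_{-1}\omega=L_{-1}t$. Hence (1.1) is equivalent to

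$$G^a\cdot G^b=2\delta^{ab}\omega. \tag{2.4}$$

We write

$$Q^a=G^a_{-1/2},\quad S^a=G^a_{1/2},\quad J^{ab}=G^a\wedge G^b,\quad R^{ab}=J^{ab}_0,$$

so that $\{S^a,Q^b\}=2\delta^{ab}L_0+R^{ab}$. By (2.3), $(G^a,G^b)=\frac{2c}3\delta^{ab}$. Repeated indices are not summed. Every identity below holds in every orthonormal frame of $\mathbb R^{\mathcal N}$.

Two consequences of unitarity will be used repeatedly. For $\psi,\chi\in V_{1/2}$ we have $S^a\psi=0$, since $(\mathbf 1,S^a\psi)=(Q^a\mathbf 1,\psi)=0$. Therefore

$$S^aQ^b\chi=(\delta^{ab}+R^{ab})\chi,\qquad \|Q^a\psi\|=\|\psi\|. \tag{2.5}$$

For $G=G^a$ and $j,j'\in V_1$, the relation $\{S^a,Q^a\}=2L_0$ and (2.2) give

$$(j_0G,j'_0G)+2(j_1G,j'_1G)=2(j,j'). \tag{2.6}$$

### 2.2 A Crossing Identity

For $x_1,\dots,x_4\in U$ put

$$Z(x_1,x_2;x_3,x_4)=(x_1\cdot x_2,\,x_3\cdot x_4)+2(x_1\wedge x_2,\,x_3\wedge x_4).$$

This is the inner product of $(x_1)_{-1/2}x_2$ with $(x_3)_{-1/2}x_4$. It therefore equals

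$$\big(x_2,\{(x_1)_{1/2},(x_3)_{-1/2}\}x_4\big)-4(x_3\wedge x_2,\,x_1\wedge x_4).$$

By (2.1) and (2.3), the first term is $Z(x_1,x_3;x_2,x_4)$. Thus

$$Z(x_1,x_2;x_3,x_4)-Z(x_1,x_3;x_2,x_4)=4(x_1\wedge x_4,\,x_2\wedge x_3). \tag{2.7}$$

A special case is

$$(x\cdot x,\,y\cdot y)=\|x\cdot y\|^2+6\|x\wedge y\|^2. \tag{2.8}$$

## 3 The Stress-Energy Tensor Multiplet

### 3.1 Three Supercurrents

Let $Y^{abc}=R^{ab}G^c$ and $\Gamma^{abc}=J^{ab}_1G^c\in V_{1/2}$. The Jacobi identity for $G^a_r,G^b_s,G^c_t$ splits into a part of weight $\frac32$ and a part of weight $\frac12$:

$$\sum_{\rm cyc}\big[\delta^{ab}(r+s-2t)G^c+(r-s)Y^{abc}\big]=0,\qquad \sum_{\rm cyc}(r^2-s^2)\Gamma^{abc}=0 .$$

The second equation makes $\Gamma$ totally antisymmetric. The coefficient of $r$ in the first gives

$$R^{ab}G^c=\delta^{bc}G^a-\delta^{ac}G^b+X^{abc}, \tag{3.1}$$

with $X$ totally antisymmetric. From (2.2) and (2.3) we also obtain

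$$S^aJ^{bc}=\Gamma^{abc},\qquad \|J^{12}\|^2=c/3. \tag{3.2}$$

Now take $a,b,c$ distinct and apply $\{S^b,Q^b\}=2L_0$ to $J^{ac}$. Using (2.2) and $[S^b,L_{-1}]=Q^b$, we find $G^b\wedge X^{abc}=J^{ac}+Q^b\Gamma^{abc}$. Since $R^{ab}$ is a derivation, it follows that

$$[J^{ab},J^{bc}]=G^a\wedge G^c+G^b\wedge X^{abc}=2J^{ac}+Q^b\Gamma^{abc}. \tag{3.3}$$

### 3.2 Four Supercurrents

Polarizing (3.3) in the index $b$ gives, for four distinct indices,

$$[J^{ab},J^{dc}]+[J^{ad},J^{bc}]=Q^b\Gamma^{adc}+Q^d\Gamma^{abc}. \tag{3.4}$$

Put $\Theta=[J^{12},J^{34}]$ and

$$v_1=-Q^1\Gamma^{234},\quad v_2=Q^2\Gamma^{134},\quad v_3=-Q^3\Gamma^{124},\quad v_4=Q^4\Gamma^{123}.$$

Adding the cases $(a,b,d,c)=(2,1,3,4)$ and $(1,2,4,3)$ of (3.4) yields $2\Theta=v_1+v_2-v_3-v_4$. By $[R^{12},S^2]=S^1$, (3.2) and (2.5),

$$S^2\Theta=R^{12}\Gamma^{234}-\Gamma^{134}=S^2(v_1-v_2). \tag{3.5}$$

Since $v_2$ lies in the image of $Q^2$, this gives $(\Theta,v_2)=(v_1-v_2,v_2)$. Adding the same relation with $1\leftrightarrow2$, we get $(\Theta,v_1+v_2)=-\|v_1-v_2\|^2$. Exchanging $(12)\leftrightarrow(34)$ gives $(\Theta,v_3+v_4)=\|v_3-v_4\|^2$. Hence

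$$2\|\Theta\|^2=-\|v_1-v_2\|^2-\|v_3-v_4\|^2,$$

and all three norms vanish. Together with (3.5), this shows that for distinct indices

$$[J^{ab},J^{cd}]=0,\qquad Q^a\Gamma^{bcd}=-Q^b\Gamma^{acd},\qquad R^{ab}\Gamma^{bcd}=\Gamma^{acd}. \tag{3.6}$$

Rotate the $ab$-plane by $\pi/4$ in the second identity. It then says that

$$K^{cd}=Q^a\Gamma^{acd}$$

does not depend on $a\notin\{c,d\}$. By (2.5), all $\Gamma^{abc}$ with distinct indices have the same squared norm $\nu$.

### 3.3 $\mathcal N\ge5$

We now show that a fifth supercurrent forces $\nu=0$.

For $\psi,\chi,\xi\in V_{1/2}$ define $\tau^a(\psi,\chi,\xi)=(\xi,(Q^a\psi)_0\chi)$. This is antisymmetric in $\chi,\xi$, because zero modes of currents are antisymmetric operators. Applying the odd derivation $Q^a$ to $\psi_{1/2}\chi\in\mathbb R\mathbf 1$ gives $(Q^a\psi)_0\chi+(Q^a\chi)_0\psi=0$. Thus $\tau^a$ is totally antisymmetric.

Let $\Phi(a,b;c,d)=(\Gamma^{bcd},K^{ab}_0\Gamma^{acd})$. By (3.6), $Q^5\Gamma^{134}=Q^3\Gamma^{514}$, and by definition $Q^3\Gamma^{234}=K^{42}$. Therefore

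$$\begin{aligned}\Phi(1,2;3,4)&=\tau^5(\Gamma^{512},\Gamma^{134},\Gamma^{234})=-\tau^3(\Gamma^{514},\Gamma^{512},\Gamma^{234})\\&=-\tau^3(\Gamma^{234},\Gamma^{451},\Gamma^{251})=-\Phi(4,2;5,1).\end{aligned} \tag{3.7}$$

On the other hand, (3.3) gives $K^{12}=2J^{12}-[J^{13},J^{32}]$. By (3.6), both $R^{12}\Gamma^{134}$ and $R^{13}R^{32}\Gamma^{134}$ equal $-\Gamma^{234}$. Hence

$$\Phi(1,2;3,4)=-\nu+(R^{23}\Gamma^{234},R^{13}\Gamma^{134}). \tag{3.8}$$

To bound the last term, put $\psi=\Gamma^{abc}$ and $\xi=Q^aQ^b\psi-L_{-1}R^{ab}\psi$. From (2.5) we have $\|Q^aQ^b\psi\|^2=2\nu-\|R^{ab}\psi\|^2$ and $L_1Q^aQ^b\psi=R^{ab}\psi$. It follows that

$$\|\xi\|^2=2\nu-2\|R^{ab}\psi\|^2,\qquad (G^c,\xi)=(S^bS^aG^c,\psi)=-2\nu .$$

If $\nu>0$, then $\xi\ne0$, so $\|R^{ab}\Gamma^{abc}\|^2<\nu$. By (3.8), $\Phi$ is then negative for every choice of distinct indices, which contradicts (3.7).

We conclude that $\Gamma=0$. Equations (3.3) and (3.6) become the commutation relations of $\mathfrak{so}(\mathcal N)$, with standard generators $J^{ab}/2$:

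$$[J^{ab},J^{bc}]=2J^{ac},\qquad [J^{ab},J^{cd}]=0\qquad(\text{distinct indices}). \tag{3.9}$$

### 3.4 The Supercurrents Are Spinors

For distinct $a,b,c$, equations (3.1) and (3.9) give

$$(R^{ab})^2G^c=R^{ab}R^{bc}G^a=2R^{ac}G^a-R^{bc}G^b=-G^c. \tag{3.10}$$

By (3.1), the result also holds for $c\in\{a,b\}$, with $a\neq b$.

Suppose that generators normalized as in (3.9) satisfy $(R^{ab})^2=-1$ in every frame on some representation. By polarization, the operators $R^{1b}$ anticommute. The representation is then a module of the even Clifford algebra, with $R^{ab}=\gamma^a\gamma^b$ and $(\gamma^a)^2=1$. We call such a representation *spinorial*. Equation (3.10) says that the $G^a$ generate a spinorial representation.

From now on we replace $V$ by the unitary subalgebra generated by the $G^a$. It contains $\omega$, so $c$ is unchanged. The automorphism $e^{\pi R^{12}}$ equals $-1$ on the generators, so it equals $(-1)^{2L_0}$. Moreover,

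$$0\le\{S^1\mp iS^2,\ Q^1\pm iQ^2\}=4L_0\pm2iR^{12}.$$

These two facts imply that

$$\text{the eigenvalues of } iR^{12} \text{ on } V_1\otimes\mathbb C \text{ lie in } \{0,\pm2\}. \tag{3.11}$$

## 4 Decomposition of the Current Algebra

In this section and the next, $\mathcal N\ge31$.

### 4.1 Two Types of Ideals

The compact Lie algebra $V_1$ is the orthogonal sum of its center and simple ideals $\mathfrak g_\alpha$. Write $J^{ab}=\sum_\alpha J^{ab}_\alpha$, keeping only the non-zero components. Each component embeds $\mathfrak{so}(\mathcal N)$ in $\mathfrak g_\alpha$. Hence $\mathfrak g_\alpha$ has rank at least $15$, and it is $\mathfrak{so}(m)$, $\mathfrak{su}(m)$ or $\mathfrak{sp}(m)$.

Let $W$ be its complex defining representation. The eigenvalues of $iJ^{12}_\alpha$ on $W$ are integers, symmetric about zero and not all zero. We apply (3.11) to the adjoint representation.

- For $\mathfrak{su}(m)$ and $\mathfrak{sp}(m)$, the adjoint eigenvalues are the differences and the sums of eigenvalues on $W$, respectively. So all eigenvalues on $W$ are $\pm1$.

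- For $\mathfrak{so}(m)$, the adjoint is $\wedge^2W$. All eigenvalues on $W$ have the same parity, and the two largest sum to at most $2$. So either they are all $\pm1$, or $\pm2$ occur once each and the rest vanish.

In the last case, each non-trivial constituent of $W$ has a highest weight with first entry $1$, so it consists of $p$-forms. The eigenvalue $2$ has multiplicity $\binom{\mathcal N-2}{p-1}$ on $p$-forms, or half of this on (anti-)self-dual forms. Thus $W$ is the vector representation plus singlets. We call such an ideal a *vector ideal*, and every other ideal a *spinor ideal*.

For a spinor ideal, consider the real representation $\mathbb R^m$, $\mathbb C^m$ or $\mathbb H^m$. It is spinorial, so its real dimension $n_\alpha$ is a multiple of $d_{\mathcal N}$. In all three cases the inner product on $\mathfrak g_\alpha$ is $\|j\|^2=-\frac12\ell_\alpha\operatorname{tr}_{\mathbb R^{n_\alpha}}j^2$. Here $\ell_\alpha$ is the affine level, which is a positive integer by unitarity [11]. Therefore

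$$\|J^{12}_\alpha\|^2=\tfrac12\ell_\alpha n_\alpha\in\tfrac12d_{\mathcal N}\mathbb Z_{>0}. \tag{4.1}$$

In view of (3.2), it remains to exclude vector ideals.

### 4.2 Isolating a Vector Ideal

Suppose that a vector ideal exists. Write $J=J'+J''$, where $J'$ is the component in that ideal. The zero modes $R'$ and $R''$ generate commuting actions of groups $\mathrm{Spin}(\mathcal N)'$ and $\mathrm{Spin}(\mathcal N)''$. The central element $\zeta'=e^{\pi R'^{12}}$ fixes $V_1$, while $\zeta'\zeta''=-1$ on $U$.

Consider the Casimir operator

$$\mathcal C=-\sum_{a<b}\big[(R'^{ab})^2+(R''^{ab})^2\big].$$

Each irreducible constituent of $U\otimes\mathbb C$ is double-valued under exactly one of the two groups. Among double-valued representations, the spinors have the smallest Casimir, namely $\binom{\mathcal N}2$. Hence $\mathcal C\ge\binom{\mathcal N}2$ on $U$. Equality holds exactly on $U'\oplus U''$, where $U'$ is spinorial for the first group and fixed by the second, and $U''$ is the reverse.

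For $G=G^1$, (2.6) gives the opposite inequality:

$$(G,\mathcal CG)\le2\sum_{a<b}\big(\|J'^{ab}\|^2+\|J''^{ab}\|^2\big)=\binom{\mathcal N}2\|G\|^2 .$$

So equality holds, and we obtain

$$G=x+x''\in U'\oplus U'',\qquad J'^{ab}_1G=0 .$$

Moreover $x\ne0$, because $\|R'^{ab}x\|^2=2\|J'^{ab}\|^2$. The vector $x$ has three properties.

**(i)** *The vector $x\cdot x$ is non-zero and invariant under $\mathrm{Spin}(\mathcal N)'$.* Indeed, the $\zeta'$-even part of $G\cdot G=2\omega$ reads $x\cdot x=2\omega-x''\cdot x''$, which is invariant. Also $(\omega,x\cdot x)=\frac32\|x\|^2>0$.

**(ii)** *For $a\ne b$, $x\wedge\gamma^a\gamma^bx=-J'^{ab}$.* Any $j\in V_1$ commutes with $\zeta'$, so $j_0x''$ is orthogonal to $R'^{ab}x=R'^{ab}G$. Then (2.3) and (2.6) give

$$2(j,\,x\wedge R'^{ab}x)=-(j_0G,R'^{ab}G)=-2(j,J'^{ab}).$$

**(iii)** *Under $\mathrm{Spin}(\mathcal N)'$, the space $V_1$ contains only $p$-forms with $p\le2$.* This follows from the definition of a vector ideal.

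These properties hold for every point of the $\mathrm{Spin}(\mathcal N)'$-orbit of $x$. They also survive restriction to $\mathrm{Spin}(31)\subset\mathrm{Spin}(\mathcal N)'$. We show next that they are incompatible.

## 5 Absence of Vector Ideals

We encode the four-point functions of $x$ by non-negative weights, and find a combination of crossing equations that these weights cannot satisfy. The strategy is that of the linear programming bounds for classical and quantum codes [12].

### 5.1 Weight Distributions

Let $\mathrm{Cl}$ be the even Clifford algebra of $\mathbb R^{31}$. For an even subset $D\subset\{1,\dots,31\}$, let $\gamma^D\in\mathrm{Spin}(31)$ be the ordered product of the $\gamma^a$ with $a\in D$. Then

$$(\gamma^D)^2=(-1)^{|D|/2},\qquad \gamma^D\gamma^E=(-1)^{|D\cap E|}\gamma^E\gamma^D .$$

For $y$ in the $\mathrm{Spin}(31)$-orbit of $x$, define a linear map $\Psi_y:\mathrm{Cl}\otimes\mathrm{Cl}\to V_2\oplus V_1$ by

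$$\Psi_y(\alpha\otimes\beta)=\alpha y\cdot\beta y+\sqrt6\,\alpha y\wedge\beta y .$$

An overline denotes the average over the orbit, divided by $\|x\cdot x\|^2$. The quadratic form $q(t)=\overline{\|\Psi_y(t)\|^2}$ is invariant under left multiplication by $g\otimes g$ for $g\in\mathrm{Spin}(31)$, by equivariance. It is invariant under right multiplication because of the average.

For subsets $P,P'$ with even symmetric difference $D=P\triangle P'$, put

$$e_{P,P'}=2^{-30}\sum_{E\ \rm even}(-1)^{|P\cap E|}\,\gamma^E\otimes\gamma^E\gamma^D .$$

This is unchanged when both subsets are complemented. Left and right multiplication by $\gamma^E\otimes\gamma^E$ act on it by $(-1)^{|P\cap E|}$ and $(-1)^{|P'\cap E|}$. Since $31$ is odd, the $2^{60}$ vectors with $P,P'$ even have distinct joint characters. They form an orthogonal basis of $\mathrm{Cl}\otimes\mathrm{Cl}$ with equal norms.

Lifts of signed permutation matrices, acting on the left or on the right, therefore permute these vectors up to sign, moving $P$ or $P'$ separately. It follows that

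$$q(e_{P,P'})=\mu(p,p')\ge0,\qquad p=|P|,\quad p'=|P'| .$$

By complementing we may take $\delta=p'-p\ge0$.

Exchanging the two tensor factors multiplies $e_{P,P'}$ by $(-1)^{\delta/2}$. So its image lies in $V_2$ if $\delta\equiv0\pmod 4$, and in $V_1$ if $\delta\equiv2\pmod4$. Furthermore,

$$1\otimes\gamma^D=\sum_{P\ \rm even}e_{P,P\triangle D},$$

and the images of the summands have distinct characters under the $\gamma^E$. Properties (i)–(iii) now translate as follows.

- For $D=\emptyset$, (i) shows that $\delta=0$ occurs only for $p=0$ or $31$.

- For $D=\{a,b\}$, differentiating (i) gives $y\cdot\gamma^Dy=0$. By (ii), $\delta=2$ then occurs only for $(p,p')=(29,31)$, the complement of $(2,0)$.

- For $\delta=6$, (iii) gives $\mu(p,p+6)=0$ unless $p\le2$. The complementary possibility $p\ge29$ is excluded by $p\le25$.

In particular, only $\delta\ge4$ contributes when $|D|\ge4$. For such $\delta$ we define

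$$\pi_\delta(r)=\binom{31-\delta}{r}\mu(r,r+\delta),\qquad \langle f\rangle_\delta=\sum_{r=0}^{31-\delta}\pi_\delta(r)\,f^{(31-\delta)}(r).$$

Here $f(u)$ is a polynomial, and $f^{(n)}(r)$ is obtained by replacing $u^k$ with the Krawtchouk polynomial $\kappa_k(r;n)$ of appendix A. We also put $w=(1-u^2)/4$.

### 5.2 Crossing Equations

For even subsets $D,E$ define

$$B(D,E)=\overline{\big(y\cdot\gamma^Dy,\ \gamma^E(y\cdot\gamma^Dy)\big)},\qquad A(D,E)=6\,\overline{\big(y\wedge\gamma^Dy,\ \gamma^E(y\wedge\gamma^Dy)\big)} .$$

These are the parts with $\delta\equiv0$ and $\delta\equiv2\pmod4$ of

$$\sum_{P\ \rm even}(-1)^{|P\cap E|}\,q(e_{P,P\triangle D}).$$

They depend only on $[i,j,k]=\big[\,|D\setminus E|,\,|D\cap E|,\,|E\setminus D|\,\big]$.

Let $d=i+j\ge4$. In each complementary pair choose the subset $P$ with $s=|P\cap D|<d/2$, so that $\delta=d-2s$. Fix $P\cap D$, and choose $\delta$ points of $D\setminus P$. On the other $31-\delta$ points, $P$ is required to contain $s$ specified points and to avoid $s$ others, and it carries signs from the $k$ points of $E\setminus D$. By (A.2), the sum over such $P$ is $\langle w^su^k\rangle_\delta$. Summing over $P\cap D$ with its sign, we obtain

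$$(B+A)[i,j,k]=\sum_{s:\ d-2s\ge4}b_s\,\langle w^su^k\rangle_{d-2s},\qquad \sum_sb_st^s=(1+t)^i(1-t)^j. \tag{5.1}$$

Equation (2.8), applied to $y$ and $\gamma^Dy$, gives

$$(B+A)[d,0,0]=1\qquad\text{for every even } d. \tag{5.2}$$

For $d=2$ it follows that $B=0$ and $A[i,j,k]=(-1)^j$. For $d=4$ we have $A=0$.

Next apply (2.7) to $y,\ \gamma^Dy,\ \gamma^Ey,\ \gamma^E\gamma^Dy$. On the right-hand side use

$$\gamma^Dy\wedge\gamma^Ey=(-1)^{j+d/2}\,\gamma^D\big(y\wedge\gamma^E\gamma^Dy\big).$$

Writing $Z=B+\frac13A$, we find

$$Z[i,j,k]-(-1)^jZ[k,j,i]=\tfrac23(-1)^{j+(i+j)/2}A[k,i,j]. \tag{5.3}$$

We need eleven instances of these equations. By (5.1), the cases $d=4,6,8,10$ of (5.2) are

$$\begin{aligned}&\langle1\rangle_4=1,\\&\langle1\rangle_6+6\langle w\rangle_4=1,\\&\langle1\rangle_8+8\langle w\rangle_6+28\langle w^2\rangle_4=1,\\&\langle1\rangle_{10}+10\langle w\rangle_8+45\langle w^2\rangle_6+120\langle w^3\rangle_4=1 .\end{aligned} \tag{5.4}$$

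The seven cases of (5.3) are listed in Table 1.

| $[i,j,k]$ | Equation |
|---|---|
| $[3,1,1]$ | $\langle u\rangle_4=\frac13$ |
| $[3,3,1]$ | $\frac13\langle u\rangle_6=-\langle u^3\rangle_4$ |
| $[4,4,0]$ | $\langle1\rangle_8-4\langle w^2\rangle_4=\langle u^4\rangle_4$ |
| $[3,5,1]$ | $\langle u\rangle_8-\frac23\langle wu\rangle_6-2\langle w^2u\rangle_4=-\frac13\langle u^3\rangle_6+4\langle wu^3\rangle_4$ |
| $[4,6,0]$ | $\frac13\langle1\rangle_{10}-2\langle w\rangle_8-\langle w^2\rangle_6+8\langle w^3\rangle_4=\frac13\langle u^4\rangle_6-6\langle wu^4\rangle_4$ |
| $[3,5,3]$ | $\langle u^3\rangle_8-\frac23\langle wu^3\rangle_6-2\langle w^2u^3\rangle_4=-\frac13\langle u^5\rangle_6$ |
| $[1,9,1]$ | $\frac13\langle u\rangle_{10}-8\langle wu\rangle_8+9\langle w^2u\rangle_6-48\langle w^3u\rangle_4=-\frac13$ |

*Table 1: Crossing equations for the weight distributions.*

We now eliminate $\pi_8$. Write $e_k=\langle u^k\rangle_4$, $f_k=\langle u^k\rangle_6$ and $h_k=\langle u^k\rangle_{10}$, so that $e_0=1$. The result is

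$$\begin{aligned}E_1&:=3e_1-1=0,\\E_2&:=3e_2-1-2f_0=0,\\E_3&:=3e_3+f_1=0,\\E_4&:=3e_4-e_2-2f_2=0,\\E_5&:=120e_6-90e_4+15e_2-3-10f_4-32h_0=0,\\E_6&:=48(e_5-e_7)+5f_1-10f_3+21f_5-16h_1=0 .\end{aligned} \tag{5.5}$$

The first three are $[3,1,1]$, the case $d=6$, and $[3,3,1]$. For $E_4$, subtract $[4,4,0]$ from the case $d=8$ and use $E_2$. For $E_5$, add five times $[4,6,0]$ to the case $d=10$ and use $E_2$ and $E_4$.

For $E_6$, the difference of $[3,5,1]$ and $[3,5,3]$ gives

$$\langle wu\rangle_8=\langle2w^3u+wu^3\rangle_4+\tfrac13\langle2w^2u-wu^3\rangle_6 .$$

Inserting this into $[1,9,1]$ gives

$$h_1=-1+3(e_1-e_3+e_5-e_7)-\langle11w^2u+8wu^3\rangle_6,$$

which becomes $E_6$ after using $E_1$ and $E_3$.

### 5.3 Positivity

The combination $-64E_1-188E_2+80E_3+432E_4-12E_5+21E_6=0$ reads

$$24\,\langle F\rangle_4+\langle H\rangle_6+48\,\langle8-7u\rangle_{10}=0, \tag{5.6}$$

where

$$\begin{aligned}F&=12-8u-49u^2+10u^3+99u^4+42u^5-60u^6-42u^7,\\H&=376+185u-864u^2-210u^3+120u^4+441u^5 .\end{aligned}$$

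We show that each term of (5.6) is non-negative.

The third term is non-negative because $|\kappa_1|\le1$.

For the second term, $\pi_6$ is supported on $r=0,1,2$. There (A.4) gives

$$H^{(25)}(0)=48,\qquad H^{(25)}(1)=\tfrac{176}{25},\qquad H^{(25)}(2)=\tfrac{364}{25}.$$

For the first term, we factor

$$F=(1+u)^2\tilde F,\qquad \tilde F=12-32u+3u^2+36u^3+24u^4-42u^5 .$$

By (A.3), $F^{(27)}(r)$ vanishes at $r=26,27$ and has the sign of $\tilde F^{(25)}(r)$ for $r\le25$. With $s=25-2r$, (A.4) gives

$$\begin{aligned}151800\,\tilde F^{(25)}(r)&=-s^5+12s^4+626s^3-945s^2-231361s+1823325\\&=2688+1146(s-13)(s-15)\\&\qquad+(s-11)(s-13)\big[69+(25-s)(s^2+37s+444)\big].\end{aligned}$$

Here $s$ is an odd integer with $s\le25$, and $s^2+37s+444$ has negative discriminant. The expression is therefore strictly positive.

All three terms of (5.6) must thus vanish, and $\pi_4$ is supported on $r=26,27$. But $\kappa_1(r;27)<0$ at these points, which contradicts $e_1=\frac13$. **Hence there is no vector ideal.**

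As a check, consider the free theory of section 6.1. It has $\langle f\rangle_\delta=\frac23f(1)+\frac13f(-1)$ for $\delta=4,8$, and $\langle f\rangle_\delta=f(-1)$ for $\delta=6,10$. These values satisfy (5.4) and Table 1, and the three terms of (5.6) are $64$, $-784$ and $720$. The negative term comes from six-form currents, which (iii) forbids.

## 6 Applications

### 6.1 Allowed Central Charges

Let $\mathcal N\ge31$. By section 5, every ideal in section 4.1 is a spinor ideal. Equations (3.2) and (4.1) then give

$$c=3\sum_\alpha\|J^{12}_\alpha\|^2=\frac32\sum_\alpha\ell_\alpha n_\alpha\in\frac32\,d_{\mathcal N}\mathbb Z_{>0}.$$

For the converse we use the following observation. Suppose that $\mathrm{Spin}(\mathcal N)$ acts on a theory by unitary automorphisms fixing $\omega$. Suppose also that $x\in U$ lies in a spinorial representation and satisfies $x\cdot x=2\omega$. For a unit vector $v$, the element $\gamma(v)\gamma^1$ belongs to $\mathrm{Spin}(\mathcal N)$, so $\gamma(v)\gamma^1x$ also has square $2\omega$. By polarization,

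$$G^a=\gamma^a\gamma^1x \tag{6.1}$$

satisfies (2.4).

Now take $n$ free bosons and $n$ free fermions, with $d_{\mathcal N}\mid n$. Let $\mathrm{Spin}(\mathcal N)$ act spinorially on the fermions and trivially on the bosons. Applying (6.1) to the usual $\mathcal N=1$ supercurrent gives the known free theory with $\mathcal N$ supersymmetries and $c=3n/2$. This completes the proof of the main theorem.

Equivalently, $\mathcal N\ge31$ is possible exactly when $2c/3$ is an integer with $\rho(2c/3)\ge\mathcal N$. We have $\rho(n)\le2\log_2n+2$, with equality for $n=8\cdot16^a$. This gives the logarithmic bound and its sharpness. Finally, $d_{31}=2^{15}$ gives $c\ge49152$.

### 6.2 A Theory with $\mathcal N=25$ and $c=24$

Let $\Lambda$ be the Niemeier lattice with root system $A_{24}$. Let $V$ be the sum of the reflection-invariant subalgebra $V_\Lambda^+$ and the half-integer weight part of the twisted module, as in the Beauty and the Beast construction [13]. This is a nice holomorphic vertex operator superalgebra with $c=24$ [14]. It has $V_{1/2}=0$ and $\dim V_{3/2}=2^{12}$.

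Gaudio [15] proved that every nice holomorphic vertex operator superalgebra with $c\le24$ and non-zero odd part is unitary, apart from hypothetical examples with $V_1=0$. So $V$ is unitary. Fosbinder-Elkins and Harvey [16] found one supercurrent in it. We obtain $25$, using the Golay spinor of Duncan [17] in the form given by Harvey and Moore [18].

The currents of $V$ form $\mathfrak{so}(25)\subset\mathfrak{su}(25)$ at level $2$. The Sugawara central charge is $2\cdot300/25=24$, so $V$ is a sum of integrable level-two modules. Their lowest weights are as follows.

| Lowest representation | $p$-form, $0\le p\le12$ | symmetric traceless | spinor | vector-spinor |
|---|---|---|---|---|
| Weight | $p(25-p)/50$ | $1$ | $\frac32$ | $2$ |

*Table 2: Level-two modules of $\mathfrak{so}(25)$.*

Hence $U=V_{3/2}$ is the spinor representation. The symmetric traceless module does not occur, since $V_1=\mathfrak{so}(25)$. So $V_2$ consists of a quotient of $\wedge^2\oplus\mathrm{Sym}^2(\wedge^2)$, together with five-forms and vector-spinors. The only forms in $V_2$ thus have degree $0$, $2$, $4$ or $5$, and the only singlet is $\omega$.

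The tensor square of the spinor is a sum of forms, and the components of $x\otimes x$ are the numbers $(x,\gamma^Px)$ with $P$ even. A five-form is dual to a twenty-form. It therefore suffices to find $x\ne0$ such that $(x,\gamma^Px)=0$ for $|P|=2,4,20$.

Place the binary Golay code on the first $24$ indices. It is self-dual, with weights $0,8,12,16,24$. The $\gamma^D$ with $D$ a codeword are commuting orthogonal involutions, so they have a common real eigenvector $x$.

If $(x,\gamma^Px)\ne0$, then $\gamma^P$ commutes with all of them, and $P\setminus\{25\}$ is a codeword. This is impossible for $|P|=2,4,20$. Thus $x\cdot x$ is a multiple of $\omega$, and the multiple is positive by (2.3). After rescaling $x$, equation (6.1) gives $25$ supersymmetries.

### 6.3 Relation to the Super Virasoro Algebra

Suppose that the global modes of $\mathcal N\ge5$ supercurrents closed into $\mathfrak{osp}(\mathcal N|2)$, as assumed in [2]. Then $R^{12}$ would commute with $Q^3$. Since $y_{-1/2}\omega=\frac12L_{-1}y$ for $y\in U$, this would force $R^{12}G^3=0$, contradicting (3.10).

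Such a symmetry therefore cannot occur in a unitary theory with $c>0$. This agrees with the absence of central extensions in [3–5]. In the language of [2], the three-form primary of the stress-energy tensor multiplet is $\Gamma^{abc}$, which vanishes by section 3.3.

For $\mathcal N\ge31$, our proof shows what the supercurrents generate instead. Their algebra contains the currents of $\mathfrak{so}(n)$, $\mathfrak{su}(n/2)$ or $\mathfrak{sp}(n/4)$, with $n$ a positive multiple of $d_{\mathcal N}$. Each of these Lie algebras has dimension at least $n^2/8\ge d_{\mathcal N}^2/8$.

## Appendix A: Krawtchouk Polynomials

Choose an $r$-element subset $P$ of $n$ points uniformly at random. Set $\sigma_a=-1$ for $a\in P$ and $\sigma_a=1$ otherwise. The normalized Krawtchouk polynomial $\kappa_k(r;n)$ is the average of $\sigma_1\cdots\sigma_k$. Multiplying by $s=\sum_a\sigma_a=n-2r$ gives the recursion

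$$(n-k)\kappa_{k+1}=s\kappa_k-k\kappa_{k-1},\qquad \kappa_0=1. \tag{A.1}$$

In the map $f\mapsto f^{(n)}$, each factor of $u$ stands for $\sigma_a$ at a new point. The factors $(1-u)/2$ and $(1+u)/2$ therefore stand for the indicators that a new point is, or is not, in $P$. In particular,

$$(w^mu^k)^{(n)}(r)=\text{average of }\ \prod_{a=1}^m\frac{1-\sigma_a}2\ \prod_{a=m+1}^{2m}\frac{1+\sigma_a}2\ \prod_{a=2m+1}^{2m+k}\sigma_a . \tag{A.2}$$

Conditioning on two given points lying outside $P$ gives

$$\big((1+u)^2f\big)^{(n)}(r)=\frac{4(n-r)(n-r-1)}{n(n-1)}\,f^{(n-2)}(r), \tag{A.3}$$

where the right-hand side is zero for $r\ge n-1$.

For $n=25$, the recursion (A.1) yields

$$\begin{gathered}\kappa_1=\frac s{25},\qquad \kappa_2=\frac{s^2-25}{600},\qquad \kappa_3=\frac{s^3-73s}{13800},\\ \kappa_4=\frac{s^4-142s^2+1725}{303600},\qquad \kappa_5=\frac{s^5-230s^3+8149s}{6375600}.\end{gathered} \tag{A.4}$$
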